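\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\per}{\operatorname{per}}

\begin{document}

\title[Incompressibility of multicomponent quantum Hall states]
{Incompressibility and minimal energy problems\\ for multicomponent quantum Hall states}
\author{Claude}
\date{Autonomous unpublished manuscript}

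\begin{abstract}
We consider the lowest Landau level wave functions of $m$ kinds of particles that are divisible by the Halperin polynomial of a matrix $K$, and ask which density profiles they can have in a strong magnetic field. For every positive semidefinite $K$, the limit profiles are shown to be exactly the vector measures $(\mu^a)$ such that each $\mu^a$ stays outside the region that screens the charge $\sum_bK_{ab}\mu^b$. This condition is necessary for every $K$, on all scales much larger than the magnetic length. For positive semidefinite $K$ we deduce the asymptotics of the least energy in external fields, with a bounded mean-field interaction of any strength. This solves the multicomponent form of the problem settled for the Laughlin phase by Lieb, Rougerie and Yngvason. The constraint reduces to the pointwise inequalities suggested by flux counting if and only if $K$ satisfies Frostman's maximum principle; otherwise it is nonlocal and nonconvex. Examples show that the assumptions on $K$ cannot be dropped.
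\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\lambda$ stands for Lebesgue measure on $\CC$, $I:=\{1,\dots,m\}$, and $K=(K_{ab})_{a,b\in I}$ is a symmetric matrix with nonnegative integer entries and positive diagonal.

Let $B>0$ and a vector $\mathbf N=(N_a)_{a\in I}$ of nonnegative integers be given. We consider configurations $z=(z_1,\dots,z_N)\in\CC^N$ of $N:=\sum_aN_a$ particles, of which $N_a$ belong to the {\em component\/} $a$. The component of the $i$th particle is denoted by $a(i)$, and $K_{ij}:=K_{a(i)a(j)}$. By a {\em state\/} we mean a function
\begin{equation}\label{state}
\Psi(z)=F(z)\,P_K(z)\,e^{-\pi B|z|^2/2},\qquad
P_K(z):=\prod_{i<j}(z_i-z_j)^{K_{ij}},
\end{equation}
of norm one in $L^2(\CC^N)$, where $F$ is entire and symmetric in the variables of each component. The set of all states is denoted by $\mathcal S(B,\mathbf N)$.

Physically, $B$ is the number of magnetic flux quanta per unit area, and the components are layers, spin directions or valleys. A constant $F$ gives Laughlin's function \cite{La} if $m=1$ and Halperin's function \cite{Ha} if $m\geqslant2$; see \cite{GM,WZ} for their role in the fractional quantum Hall effect. An arbitrary $F$ describes a deformation of the liquid that keeps its short-range correlations. If
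\[F(z)=\prod_if_{a(i)}(z_i)\]
with polynomials $f_a$, then $\Psi$ is called a {\em quasi-hole state}.

Let $\brho_\Psi=(\rho^a_\Psi)_{a\in I}$ be the vector of one-particle densities of $\Psi$, divided by $B$ (the {\em local filling factors\/}). We are interested in two questions. Which profiles can be produced by varying $F$ when $B$ is large? And what is the least energy of a state in given external fields?

For $m=1$ the answers are known. The problem was raised by Rougerie and Yngvason \cite{RY1}. Lieb, Rougerie and Yngvason \cite{LRY} proved the sharp {\em incompressibility bound\/} $K_{11}\rho_\Psi\leqslant1+o(1)$ for averages over discs of radius $N^\alpha B^{-1/2}$, $\alpha>1/4$, and Thoma \cite{Th} proved incompressibility down to large microscopic scales. The least energy is given by the bathtub principle and is asymptotically attained by quasi-hole states \cite{RY2}. A weak interaction was included by Olgiati and Rougerie \cite{OR}.

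For $m\geqslant2$, counting the zeros seen by a single particle suggests the bounds
\begin{equation}\label{flux}
(K\brho)^a:=\sum_{b\in I}K_{ab}\,\rho^b\leqslant1,\qquad a\in I.
\end{equation}
The stability of Halperin's function itself was examined by de Gail, Regnault and Goerbig \cite{GRG} by means of the plasma analogy. To our knowledge, however, both questions have remained open for general $F$.

The obstacle is the following. The one-component arguments show that a particle avoids the regions that are overcharged from its own point of view. When $m=1$, this bounds the density everywhere. When $m\geqslant2$, a region can be overcharged for one component and still be acceptable for the others. In fact, (\ref{flux}) can fail even for positive definite $K$.

Our approach rests on two facts. First, the conditional density of one particle provides a supersolution of an obstacle problem, and this supersolution almost vanishes at the position of the particle (Lemma~\ref{exclusion}). In the limit this singles out a vaguely closed class $\mathcal A$ of vector measures, which we call {\em admissible}. Second, if $K$ is positive semidefinite, then the logarithmic energy with interaction matrix $K$ is the square of a seminorm on neutral vector measures. A dense part of $\mathcal A$ therefore consists of equilibrium measures in external fields that can be generated by $F$ (Proposition~\ref{trial}).

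In this way we prove that, for positive semidefinite $K$, the class $\mathcal A$ is exactly the set of limit profiles (Theorems~\ref{th:nec} and~\ref{th:suf}), and we find the asymptotics of the least energy (Theorem~\ref{th:energy}). We then determine the matrices for which $\mathcal A$ is described by (\ref{flux}), and compute the energy explicitly for them (Theorem~\ref{th:local} and Corollary~\ref{cor:local}). These include the bilayer states $(1,1,1)$, $(3,3,1)$, $(3,3,2)$ and the matrices $K_{ab}=2p+\delta_{ab}$ of the Jain series. The sharpness of the assumptions is discussed in Sec.~\ref{sec:sharp}.

\section{Preliminaries: barriers, free sets, partial balayage}

Let $\mathfrak M^+$ be the cone of positive Radon measures on $\CC$ with the vague topology; it is a Polish space. We write $D(x,r)$ for the open disc with centre $x$ and radius $r$, and $D_r:=D(0,r)$. For a compactly supported measure $\nu$ we put
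\[U^\nu(x):=-\int\log|x-y|\,d\nu(y),\qquad\text{so that \ }\Delta U^\nu=-2\pi\nu.\]
Subharmonic functions are assumed not to be identically $-\infty$.

\begin{definition}
A {\em barrier\/} for $\nu\in\mathfrak M^+$ in a domain $\Omega$ is a function $\psi:\Omega\to[0,\infty]$ such that $\pi|x|^2-\psi$ is subharmonic and
\begin{equation}\label{barrier}
\Delta\psi\leqslant4\pi(\lambda-\nu)\quad\text{in \ }\Omega.
\end{equation}
The {\em free set\/} $Z(\nu)$ consists of all points at which some barrier for $\nu$ in $\CC$ vanishes.
\end{definition}

Note that $Z(\nu)\subset Z(\nu')$ if $\nu'\leqslant\nu$. If $\nu\leqslant\lambda$, then $\psi=0$ is a barrier and $Z(\nu)=\CC$.

\begin{lemma}\label{closure}
Let $\nu_k\to\nu$ vaguely, $x_k\to x$ and $R_k\to\infty$. If $\psi_k$ is a barrier for $\nu_k$ in $D_{R_k}$ and $\psi_k(x_k)\to0$, then $x\in Z(\nu)$.
\end{lemma}

\begin{proof}
A sequence of subharmonic functions in a domain that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function \cite[Th.~4.1.9]{Ho}. For $u_k:=\pi|\cdot|^2-\psi_k$ the first case is excluded, because $u_k(x_k)\to\pi|x|^2$. By a diagonal process we may assume that $u_k\to u$ in $L^1_{\rm loc}(\CC)$.

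Then $\psi:=\pi|\cdot|^2-u$ satisfies (\ref{barrier}). It is nonnegative a.e., and hence everywhere, since $u$ is the pointwise limit of its disc averages. Finally, the sub-mean value inequality for $u_k$ on $D(x_k,r)$ shows that the average of $u$ over $D(x,r)$ is at least $\pi|x|^2$. Letting $r\to0$ gives $\psi(x)=0$.
\end{proof}

\begin{lemma}\label{growth}
If $x\in Z(\nu)$, then for every $r>0$
\begin{equation}\label{jensen0}
\int_0^r\nu\bigl(D(x,t)\bigr)\,\frac{dt}t\leqslant\frac{\pi r^2}2,
\qquad\text{and hence}\qquad \nu\bigl(D(x,r)\bigr)\leqslant e\pi r^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be a barrier with $\psi(x)=0$. By Jensen's formula and (\ref{barrier}), its mean over $\partial D(x,r)$ is at most $2\int_0^r\bigl(\pi t^2-\nu(D(x,t))\bigr)\,dt/t$. This mean is nonnegative, which is the first inequality. The second follows from the first with $\sqrt e\,r$ in place of~$r$.
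\end{proof}

We shall use the following result on partial balayage; see \cite[Sec.~2]{GS}.

\begin{theorem}\label{balayage}
Let $\nu\in\mathfrak M^+$ have a bounded density and compact support. There is a compactly supported measure $\eta$ with $0\leqslant\eta\leqslant\lambda$ and $\eta(\CC)=\nu(\CC)$ such that the continuous function $\varphi_\nu:=2(U^\nu-U^\eta)$ is nonnegative and compactly supported, and $\eta=\lambda$ on $\{\varphi_\nu>0\}$.
\end{theorem}

\begin{corollary}\label{freeset}
For such $\nu$, the function $\varphi_\nu$ is a barrier for $\nu$ in $\CC$, and
\[Z(\nu)=\{\varphi_\nu=0\},\qquad\lambda\bigl(\CC\setminus Z(\nu)\bigr)\leqslant\nu(\CC).\]
\end{corollary}

\begin{proof}
We have $\Delta\varphi_\nu=4\pi(\eta-\nu)$, so $\varphi_\nu$ is a barrier. If $\psi$ is another one, then $\psi-\varphi_\nu$ is lower semicontinuous in $\CC$, superharmonic in the bounded open set $\Omega:=\{\varphi_\nu>0\}$, and nonnegative outside $\Omega$. Hence $\psi\geqslant\varphi_\nu$. Moreover, $\lambda(\Omega)=\eta(\Omega)\leqslant\nu(\CC)$.
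\end{proof}

\begin{remark}
Thus the complement of $Z(\nu)$ is the region over which the excess of $\nu$ has to be spread in order to be screened by a background of unit density. Screening regions of this kind, for point charges, are the main tool of \cite{LRY}.
\end{remark}

\section{Empirical measures. Statement of the problem}\label{sec:problem}

\subsection{Empirical measures}
A {\em vector measure\/} is an element $\bmu=(\mu^a)_{a\in I}$ of $(\mathfrak M^+)^m$, and $(K\bmu)^a:=\sum_bK_{ab}\mu^b$. Unless stated otherwise, convergence of vector measures is vague convergence of the components. To a configuration $z$ we assign the vector measure $\bmu_z$ with
\[\mu^a_z:=\frac1B\sum_{i:\,a(i)=a}\delta_{z_i}.\]
Given a state $\Psi$, we regard $z$ as a random point with density $|\Psi|^2$ and denote expectation by $\EE$. Then $\EE\mu_z^a=\rho_\Psi^a\lambda$. Explicitly, $B\rho^a_\Psi$ is the sum of the marginals of $|\Psi|^2$ in the variables $z_i$ with $a(i)=a$.

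\subsection{Statement of the problem}
Fix continuous {\em external fields\/} $V_a:\CC\to\mathbb R$ that tend to $+\infty$ at infinity and satisfy $V_a(x)\leqslant Ce^{C|x|^2}$ for some $C$. Fix also bounded continuous functions $W_{ab}:\CC^2\to\mathbb R$ with $W_{ab}(x,y)=W_{ba}(y,x)$. We put
\[
E(B,\mathbf N):=\inf_{\Psi\in\mathcal S(B,\mathbf N)}\EE\Bigl[\sum_iV_{a(i)}(z_i)+\frac1B\sum_{i<j}W_{a(i)a(j)}(z_i,z_j)\Bigr].
\]
If $N=O(B)$, then the expression in brackets equals $B\,G(\bmu_z)+O(1)$, where
\[
G(\bmu):=\sum_a\int V_a\,d\mu^a+\frac12\sum_{a,b}\iint W_{ab}\,d\mu^a\,d\mu^b.
\]

\begin{problem}
Describe the possible limits of $\bmu_z$ as $B\to\infty$. Find the limit of $E(B,\mathbf N)/B$ when, in addition, $\mathbf N/B\to\mathbf n\in(0,\infty)^m$.
\end{problem}

\section{Admissible vector measures and their elementary properties}

\subsection{The class $\mathcal A$}

\begin{definition}
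A vector measure $\bmu$ is {\em admissible\/} if
\[\supp\mu^a\subset Z\bigl((K\bmu)^a\bigr)\quad\text{for all \ }a\in I.\]
The class of admissible measures is denoted by $\mathcal A$, and $\mathcal A(\mathbf n)$ consists of those with $\mu^a(\CC)=n_a$ for all $a$.
\end{definition}

The class $\mathcal A$ is vaguely closed by Lemma~\ref{closure}. It contains every $\bmu$ such that $(K\bmu)^a\leqslant\lambda$ for all $a$, and together with $\bmu$ it contains the restriction of $\bmu$ to any disc. Define the compact set
\[\mathcal C:=\bigl\{\mathbf t\in[0,\infty)^m:\ (K\mathbf t)_a\leqslant1\text{ \ whenever \ }t_a>0\bigr\}\]
and its support function $h(\mathbf c):=\max_{\mathbf t\in\mathcal C}\mathbf c\cdot\mathbf t$, $\mathbf c\in\mathbb R^m$.

\begin{lemma}\label{density}
Every $\bmu\in\mathcal A$ has the form $\brho\lambda$ with $\brho(x)\in\mathcal C$ for a.e.~$x$.
\end{lemma}

\begin{proof}
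We have $\mu^a\leqslant(K\bmu)^a$. A disc of radius $r$ that meets $\supp\mu^a$ lies in a disc of radius $2r$ centred on $\supp\mu^a$, so by (\ref{jensen0}) its $\mu^a$-measure is at most $4e\pi r^2$. Hence $\mu^a$ has a bounded density $\rho^a$. If $x$ is a Lebesgue point of $\brho$ and $\rho^a(x)>0$, then $x\in\supp\mu^a$. Letting $r\to0$ in the first inequality of (\ref{jensen0}), we get $(K\brho)^a(x)\leqslant1$.
\end{proof}

\subsection{Approximation by regular measures}

\begin{definition}
A vector measure $\bmu$ is {\em regular\/} if its components are nonzero and have bounded densities and compact supports, and if there are $\theta\in(0,1)$ and continuous compactly supported functions $\varphi_a\geqslant0$ with $\Delta\varphi_a\in L^\infty$ such that
\begin{equation}\label{regular}
\int\varphi_a\,d\mu^a=0,\qquad\Delta\varphi_a\leqslant4\pi\bigl((1-\theta)\lambda-(K\bmu)^a\bigr),\qquad a\in I.
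\end{equation}
\end{definition}

\begin{lemma}\label{approx}
Let $A>0$, and let $\bmu\in\mathcal A$ have compact support and $\mu^a(\CC)\leqslant A$ for all $a$. There is a probability measure $\tau$, carried by a disc that depends only on $A$ and $K$, such that
\[\bmu':=\bigl((1-\varepsilon)\mu^a+\beta_a\tau\bigr)_{a\in I}\]
is regular whenever $0<\varepsilon<1$ and $0<\beta_a\leqslant A\varepsilon$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the largest row sum of $K$, and let $\varphi_a$ be the function of Theorem~\ref{balayage} for $\nu=(K\bmu)^a$. By Corollary~\ref{freeset}, $\varphi_a=0$ on $\supp\mu^a$ and $\lambda(\{\varphi_a>0\})\leqslant\kappa A$. Hence the disc of area $(m+2)\kappa A$ centred at the origin contains a set of area $2\kappa A$ on which all the $\varphi_a$ vanish. Let $\tau$ be normalized Lebesgue measure on this set. Then $\sum_bK_{ab}\beta_b\tau\leqslant\varepsilon\lambda/2$, and so
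\[
(1-\varepsilon)\Delta\varphi_a\leqslant4\pi(1-\varepsilon)\bigl(\lambda-(K\bmu)^a\bigr)\leqslant4\pi\bigl((1-\varepsilon/2)\lambda-(K\bmu')^a\bigr).
\]
Thus $\bmu'$ satisfies (\ref{regular}) with the functions $(1-\varepsilon)\varphi_a$ and $\theta=\varepsilon/2$.
\end{proof}

\section{Main results}

\subsection{Limit profiles: necessary and sufficient conditions}

In the first theorem nothing is assumed about the particle numbers or about the spectrum of $K$.

\begin{theorem}\label{th:nec}
Let $\Psi_k\in\mathcal S(B_k,\mathbf N_k)$, where $B_k\to\infty$. Then the laws of $\bmu_z$ under $|\Psi_k|^2$ form a tight sequence, and each of its cluster points is carried by $\mathcal A$.
\end{theorem}

\begin{corollary}\label{cor:scales}
For every $\mathbf c\in\mathbb R^m$ and $\varepsilon>0$ there is $L=L(K,\mathbf c,\varepsilon)$ such that
\[\frac1{\lambda(D)}\int_D\mathbf c\cdot\brho_\Psi\,d\lambda\leqslant h(\mathbf c)+\varepsilon\]
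for all $B$, $\mathbf N$ and $\Psi\in\mathcal S(B,\mathbf N)$, and all discs $D$ with $B\lambda(D)\geqslant L$.
\end{corollary}

\begin{theorem}\label{th:suf}
Let $K$ be positive semidefinite, $\bmu\in\mathcal A$ and $B_k\to\infty$. Then there are $\mathbf N_k$ and $\Psi_k\in\mathcal S(B_k,\mathbf N_k)$ such that $\bmu_z\to\bmu$ in probability. If $K$ is positive definite, the $\Psi_k$ can be chosen to be quasi-hole states.
\end{theorem}

\begin{remark}
For $\mathbf t\in\mathcal C$ the measure $\mathbf t\lambda$ is admissible. Hence, for positive semidefinite $K$, the constant $h(\mathbf c)$ in Corollary~\ref{cor:scales} is the best possible for every $\mathbf c$. For $m=1$ we recover the bound of \cite{LRY,Th}, though without an explicit rate.
\end{remark}

\subsection{Asymptotics of the least energy}

\begin{theorem}\label{th:energy}
Let $K$ be positive semidefinite, and let $B\to\infty$ and $\mathbf N/B\to\mathbf n\in(0,\infty)^m$. Then $G$ attains its minimum on $\mathcal A(\mathbf n)$, and
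\begin{equation}\label{limit}
\lim\frac{E(B,\mathbf N)}B=\min_{\bmu\in\mathcal A(\mathbf n)}G(\bmu).
\end{equation}
For states of energy $E(B,\mathbf N)+o(B)$, every cluster point of the laws of $\bmu_z$ is carried by the set of minimizers. If $K$ is positive definite, then {\rm(\ref{limit})} remains true when the infimum defining $E(B,\mathbf N)$ is taken over quasi-hole states only.
\end{theorem}

\subsection{When is the constraint local?}

Regarded as a kernel on $I$, the matrix $K$ satisfies {\em Frostman's maximum principle\/} if
\[\max_{a\in I}\,(K\mathbf t)_a=\max_{a:\,t_a>0}\,(K\mathbf t)_a\quad\text{for every nonzero \ }\mathbf t\in[0,\infty)^m.\]
Equivalently, $\mathcal C$ is the polytope $\{\mathbf t\geqslant0:\ K\mathbf t\leqslant\mathbf 1\}$, where $\mathbf 1:=(1,\dots,1)$.

\begin{theorem}\label{th:local}
The following assertions are equivalent:
\begin{itemize}
\item[\rm(i)] $K$ satisfies Frostman's maximum principle;
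\item[\rm(ii)] $\mathcal A$ consists of all $\bmu$ such that $(K\bmu)^a\leqslant\lambda$ for every $a\in I$;
\item[\rm(iii)] $\mathcal A$ is convex;
\item[\rm(iv)] $\brho\lambda\in\mathcal A$ for every measurable $\brho:\CC\to\mathcal C$.
\end{itemize}
If they hold, then $K$ is positive semidefinite.
\end{theorem}

For $S\subset I$, let $K_S$ be the corresponding principal submatrix. If $K_S$ is invertible and $K_S^{-1}\mathbf 1$ has positive entries, let $\mathbf t_S\in\mathbb R^m$ be this vector extended by zero; also put $\mathbf t_\varnothing:=0$. These vectors are the filling factors of the Halperin liquids formed by subsets of the components.

\begin{corollary}\label{cor:local}
Let $K$ satisfy Frostman's maximum principle. Then {\rm(\ref{flux})} holds for all states, up to any $\varepsilon>0$, on average over discs $D$ with $B\lambda(D)\geqslant L(K,\varepsilon)$. Furthermore, if $W_{ab}=0$ for all $a,b$, then the limit in {\rm(\ref{limit})} equals
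\begin{equation}\label{dual}
\max_{\boldsymbol\gamma\in\mathbb R^m}\Bigl[\boldsymbol\gamma\cdot\mathbf n-\int_\CC\max_S\,\bigl(\boldsymbol\gamma-\mathbf V(x)\bigr)\cdot\mathbf t_S\,d\lambda(x)\Bigr],\qquad\mathbf V:=(V_a)_{a\in I}.
\end{equation}
\end{corollary}

\begin{remark}
For $m=2$, the maximum principle means that $K_{12}\leqslant\min(K_{11},K_{22})$. For the $(3,3,1)$ state, where $K_{11}=K_{22}=3$ and $K_{12}=1$, the vectors $\mathbf t_S$ are $(0,0)$, $(\frac13,0)$, $(0,\frac13)$ and $(\frac14,\frac14)$. The principle also holds for $K_{ab}=2p+\delta_{ab}$ and any $m$, since then $(K\mathbf t)_a=t_a+2p\sum_bt_b$.
\end{remark}

Theorem~\ref{th:nec} is proved in Sec.~\ref{sec:nec} by means of the estimates of Sec.~\ref{sec:avg}. Theorems~\ref{th:suf} and~\ref{th:energy} are proved in Sec.~\ref{sec:suf} by means of the trial states of Sec.~\ref{sec:trial}, and Theorem~\ref{th:local} is proved in Sec.~\ref{sec:local}.

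\section{Estimates valid for all states}\label{sec:avg}

In this section $\Psi\in\mathcal S(B,\mathbf N)$ is arbitrary.

\subsection{Averaging over circles}
The next two lemmas are a complex-analytic form of the isotropic averaging method of Thoma \cite{Th}.

\begin{lemma}\label{average}
For all $\xi\in\CC^N$ and all $z$ with $\Psi(z)\ne0$,
\begin{equation}\label{jensen}
|\Psi(z)|^2\exp\Bigl(2\sum_{i<j}K_{ij}\log^+\frac{|\xi_i-\xi_j|}{|z_i-z_j|}\Bigr)\leqslant
e^{\pi B|\xi|^2}\int_{|t|=1}|\Psi(z+t\xi)|^2\,\frac{|dt|}{2\pi},
\end{equation}
the terms with $K_{ij}=0$ being omitted.
\end{lemma}

\begin{proof}
The entire function $t\mapsto(FP_K)(z+t\xi)$ is divisible by the product of the factors $\bigl(z_i-z_j+t(\xi_i-\xi_j)\bigr)^{K_{ij}}$. The mean of $|z+t\xi|^2$ over $|t|=1$ is $|z|^2+|\xi|^2$. By Jensen's formula, the logarithm of the left-hand side of (\ref{jensen}) is therefore at most $\pi B|\xi|^2$ plus the mean of $\log|\Psi(z+t\xi)|^2$. It remains to use the concavity of the logarithm.
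\end{proof}

Let $p_i(y)$ denote the value of $|\Psi|^2$ when $z_i$ is replaced by $y$ and the other variables are kept fixed. Put $r:=B^{-1/2}$. We apply (\ref{jensen}) to the vectors $\xi$ whose only nonzero coordinate is $\xi_i\in D_r$, drop the exponential on the left, and average over $\xi_i$. This gives
\begin{equation}\label{submean}
p_i(x)\leqslant C_0B\int_{D(x,r)}p_i\,d\lambda\quad\text{for all \ }x\in\CC,\qquad C_0:=e^\pi/\pi.
\end{equation}

\begin{lemma}\label{apriori}
Let $X^a_x$ be the number of particles of component $a$ in $D(x,r)$. There is an absolute constant $C_1$ such that $\rho^a_\Psi(x)\leqslant C_1$ and $\EE(X_x^a)^2\leqslant C_1$ for all $a$ and $x$.
\end{lemma}

\begin{proof}
We may assume that $N_a>0$. Write $X_x:=X_x^a$ and $s:=\sup_x\EE X_x$, so that $0<s\leqslant N_a$. Integrating (\ref{submean}) over the other variables and summing over $i$, we get $\rho_\Psi^a\leqslant C_0s$.

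Let $a(i)=a$, and let the only nonzero coordinate of $\xi$ be $\xi_i=4r$. If $z_i\in D(x,r)$, then the exponential on the left of (\ref{jensen}) is at least $4^{X_x-1}$, because $K_{aa}\geqslant1$. Integrating over $\{z_i\in D(x,r)\}$ and summing over $i$, we obtain
\begin{equation}\label{moment}
\EE\bigl[X_x4^{X_x-1}\bigr]\leqslant e^{16\pi}\,\pi r^2\,B\sup\rho_\Psi^a\leqslant\pi e^{16\pi}C_0\,s.
\end{equation}
The function $t\mapsto t4^{t-1}$ is convex and increasing on $[0,\infty)$. Hence $s4^{s-1}\leqslant\pi e^{16\pi}C_0s$, and $s$ is bounded by an absolute constant. The bound on the second moment now follows from (\ref{moment}).
\end{proof}

\subsection{Barriers attached to particles}

For a configuration $z$, let
\[\nu_i:=\frac1B\sum_{j\ne i}K_{ij}\delta_{z_j}=(K\bmu_z)^{a(i)}-\frac{K_{a(i)a(i)}}B\,\delta_{z_i}.\]
We call $z$ {\em good\/} if, for every $i$ with $z_i\in D_B$, there is a barrier $\psi_i$ for $\nu_i$ in the disc $D_B$ such that $\psi_i(z_i)\leqslant B^{-1/2}$.

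\begin{lemma}\label{exclusion}
If $B\geqslant1$, then $z$ is good outside an event of probability at most $C_2mB^6e^{-\sqrt B}$, where $C_2$ is an absolute constant.
\end{lemma}

\begin{proof}
Fix $i$, and let $z'$ denote the remaining variables. We have $p_i(y)=|f(y)|^2e^{-\pi B|y|^2}$, where $f$ is entire and divisible by $\prod_{j\ne i}(y-z_j)^{K_{ij}}$. Almost surely $f\not\equiv0$. Put $p_i^*:=\sup_{D_B}p_i$, which depends on $z'$ only. Then
\[\psi_i(y):=\frac1B\log\frac{p_i^*}{p_i(y)}=\pi|y|^2-\frac1B\log|f(y)|^2+\text{const}\]
is a barrier for $\nu_i$ in $D_B$.

If $\psi_i(z_i)>B^{-1/2}$, then $|\Psi(z)|^2<e^{-\sqrt B}p_i^*$. By (\ref{submean}), the probability that this happens with $z_i\in D_B$ is at most
\[\pi B^2e^{-\sqrt B}\int p_i^*\,dz'\leqslant\pi C_0B^3e^{-\sqrt B}\,\mathbb P(z_i\in D_{B+1}).\]
By Lemma~\ref{apriori}, $\sum_i\mathbb P(z_i\in D_{B+1})\leqslant mC_1B\pi(B+1)^2$, and the lemma follows.
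\end{proof}

\section{Proof of Theorem~\ref{th:nec} and Corollary~\ref{cor:scales}}\label{sec:nec}

By Lemma~\ref{apriori}, $\EE\mu_z^a(D_R)\leqslant C_1\pi R^2$ for all $R$. Since vaguely bounded sets of measures are relatively compact, Markov's inequality shows that the laws of $\bmu_z$ are tight. Passing to a subsequence, assume that they converge to a law $\mathbf P$.

Let $\Gamma_k$ be the set of measures $\bmu_z$ of good configurations for the parameters $B_k,\mathbf N_k$, and let $T_l$ be the closure of $\bigcup_{k\geqslant l}\Gamma_k$. By Lemma~\ref{exclusion} and the portmanteau theorem, $\mathbf P(T_l)=1$ for all $l$. It is therefore enough to show that $\bigcap_lT_l\subset\mathcal A$.

An element $\bmu$ of this intersection is the limit of measures $\bmu_{z^k}\in\Gamma_k$ along a subsequence of the indices $k$. Let $x\in\supp\mu^a$. Then there are particles $z^k_{i_k}$ of component $a$ that tend to $x$, and the corresponding measures $\nu_{i_k}$ tend vaguely to $(K\bmu)^a$. Since the $z^k$ are good, Lemma~\ref{closure} gives $x\in Z\bigl((K\bmu)^a\bigr)$. This proves the theorem.

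We turn to the corollary. If $\Psi\in\mathcal S(B,\mathbf N)$, $x\in\CC$ and $R>0$, then
\[R^N\,\Psi(x+Rz_1,\dots,x+Rz_N)\]
has the same modulus as an element of $\mathcal S(R^2B,\mathbf N)$. Indeed, the linear term in the Gaussian is accounted for by the symmetric entire factor $\exp(-\pi BR\bar x\sum_iz_i)$. Hence it suffices to consider $D=D_1$.

If the corollary were false, there would be states with $B_k\to\infty$ and
\[\EE\sum_ac_a\mu_z^a(D_1)>\pi\bigl(h(\mathbf c)+\varepsilon\bigr).\]
We may assume that the laws of $\bmu_z$ converge to a law $\mathbf P$ carried by $\mathcal A$. By Lemma~\ref{density}, at every point of $\mathcal A$ the functional $\bmu\mapsto\sum_ac_a\mu^a(D_1)$ is continuous and does not exceed $\pi h(\mathbf c)$. The disc $D_1$ is covered by $O(B)$ discs of radius $B^{-1/2}$, so the variables $\mu_z^a(D_1)$ are bounded in $L^2$ by Lemma~\ref{apriori}. Hence the expectations converge to a limit not exceeding $\pi h(\mathbf c)$, a contradiction.\hfill$\square$

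\section{Trial states for regular measures}\label{sec:trial}

\begin{proposition}\label{trial}
Let $K$ be positive semidefinite, let $\bmu$ be regular with $\mu^a(\CC)=n_a$, and let $B\to\infty$, $\mathbf N/B\to\mathbf n$. There are $\Psi\in\mathcal S(B,\mathbf N)$ such that $\bmu_z\to\bmu$ in probability and, for some constant $C$ and all large $B$,
\begin{equation}\label{tail}
\rho^a_\Psi(x)\leqslant e^{CB-\pi B|x|^2/2},\qquad x\in\CC,\quad a\in I.
\end{equation}
If $K$ is positive definite, these can be chosen to be quasi-hole states.
\end{proposition}

As in \cite{RY2}, the required external fields are generated by quasi-holes. The energy with an interaction matrix goes back to \cite{GR}, and the concentration argument is of the kind customary for Coulomb gases (cf.~\cite{BZ}). If $K$ is singular, the energy does not determine the separate components. We then add a symmetrized product of localized orbitals, much as in trial states for electron crystals \cite{YF}. Cancellation in this factor is excluded by the inequality of Marcus \cite{Ma}:
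\begin{equation}\label{marcus}
\per A\geqslant\prod_iA_{ii}\quad\text{for every positive semidefinite Hermitian matrix }A.
\end{equation}

Below, $o(1)$ denotes quantities that tend to zero as $B\to\infty$ and do not depend on $x$ or $z$.

\subsection{The external fields}

Let $\theta$ and $\varphi_a$ be as in (\ref{regular}), and choose $R$ so that $D_R$ contains the supports of all $\mu^a$ and $\varphi_a$. Put $\vartheta:=0$ if $K$ is positive definite, and $\vartheta:=\theta$ otherwise. Define
\[Q(x):=\pi|x|^2-\vartheta\log(1+|x|^2),\qquad\omega:=\frac{\Delta Q}{4\pi}\Big|_{D_R}.\]
The density of $\omega$ on $D_R$ lies between $1-\theta$ and $1$. The function $Q+2U^\omega$ is radial, subharmonic in $\CC$, and harmonic in $D_R$. It can therefore be written as $c+\chi$, where $c$ is a constant and
\begin{equation}\label{chi}
\chi\geqslant0,\qquad\chi=0\text{ \ on \ }D_R,\qquad\chi(x)\geqslant|x|^2-C.
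\end{equation}
By (\ref{regular}),
\[q_a:=\omega-(K\bmu)^a-\frac{\Delta\varphi_a}{4\pi}\]
is a positive measure on $D_R$ with bounded density. Since $\varphi_a$ has compact support, $U^{\Delta\varphi_a}=-2\pi\varphi_a$, and hence
\begin{equation}\label{euler}
Q+2U^{q_a}+2U^{(K\bmu)^a}=c+\chi+\varphi_a.
\end{equation}

Choose monic polynomials $f_a=f_{a,B}$ with zeros in $\overline{D_R}$ so that their zero counting measures, divided by $B$, converge to $q_a$. Denote these normalized measures by $q_{a,B}$. Put $M:=\lfloor\vartheta B\rfloor$ and
\[
H(z):=-\frac1{B^2}\log\Bigl(|P_K(z)|^2\prod_i|f_{a(i)}(z_i)|^2(1+|z_i|^2)^Me^{-\pi B|z_i|^2}\Bigr).
\]
Equivalently,
\begin{equation}\label{H}
\begin{split}
H(z)={}&-\frac1{B^2}\sum_{i\ne j}K_{ij}\log|z_i-z_j|\\
&+\sum_a\int\Bigl(\pi|x|^2-\frac MB\log(1+|x|^2)+2U^{q_{a,B}}(x)\Bigr)\,d\mu_z^a(x).
\end{split}
\end{equation}

\subsection{A lower bound for $H$}

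For a vector $\bsigma$ of finite signed measures, put
\[\mathcal G_t(\bsigma):=\sum_{a,b}K_{ab}\iint e^{-t|x-y|^2}d\sigma^a(x)\,d\sigma^b(y),\qquad
\|\bsigma\|^2:=\int_1^2\mathcal G_t(\bsigma)\,\frac{dt}{2t}.\]
The Fourier transform shows that $\mathcal G_t\geqslant0$. If $K$ is positive definite, it also gives
\begin{equation}\label{fourier}
\|\bsigma\|^2\geqslant c_K\sum_a\int|\widehat{\sigma^a}(\zeta)|^2e^{-|\zeta|^2/4}\,d\lambda(\zeta),\qquad c_K>0.
\end{equation}
Let $\bmu_B$ have the components $N_a\mu^a/(Bn_a)$, so that each component of $\bmu_z-\bmu_B$ has total mass zero. Finally, put
\[J:=\sum_a\int U^{(K\bmu)^a}d\mu^a,\qquad H_0:=c\sum_an_a-J.\]

\begin{lemma}\label{lower}
For all large $B$ and all $z$,
\[H(z)\geqslant H_0+\|\bmu_z-\bmu_B\|^2+\frac1{2B}\sum_i\chi(z_i)-o(1).\]
\end{lemma}

\begin{proof}
For $T\geqslant2$, write $-\log|x|=\ell_T(x)+r_T(x)$, where
\[r_T(x):=\int_T^\infty e^{-t|x|^2}\frac{dt}{2t}\geqslant0,\qquad\int r_T\,d\lambda=\frac\pi{2T}.\]
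By Frullani's formula,
\[\ell_T(x)=\int_0^T\bigl(e^{-t|x|^2}-e^{-t}\bigr)\frac{dt}{2t}-\int_T^\infty e^{-t}\,\frac{dt}{2t}.\]
Thus $\ell_T$ is continuous and $\ell_T(0)=O(\log T)$.

Let $\langle\cdot,\cdot\rangle$ be the bilinear form on compactly supported vector measures with the kernel $K_{ab}\ell_B(x-y)$. Since $K_{ij}\geqslant0$, the first term in (\ref{H}) is at least $\langle\bmu_z,\bmu_z\rangle-O(B^{-1}\log B)$. With $\bsigma:=\bmu_z-\bmu_B$, we have
\[\langle\bmu_z,\bmu_z\rangle=\langle\bsigma,\bsigma\rangle+2\langle\bmu_z,\bmu_B\rangle-\langle\bmu_B,\bmu_B\rangle.\]
The components of $\bsigma$ have mass zero, so
\[\langle\bsigma,\bsigma\rangle=\int_0^B\mathcal G_t(\bsigma)\,\frac{dt}{2t}\geqslant\|\bsigma\|^2.\]
Since $\mu^a$ has a bounded density and compact support,
\[\bigl|(\ell_B*\mu_B^a)(x)-U^{\mu^a}(x)\bigr|\leqslant o(1)(1+|x|^2).\]
Consequently, the first term in (\ref{H}) is at least
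\begin{equation}\label{first}
\|\bsigma\|^2-J+\sum_a\int\Bigl(2U^{(K\bmu)^a}(x)-o(1)(1+|x|^2)\Bigr)d\mu_z^a(x)-o(1).
\end{equation}

Next we claim that
\begin{equation}\label{second}
U^{q_{a,B}}(x)\geqslant U^{q_a}(x)-o(1)(1+|x|^2).
\end{equation}
For fixed $T$ we have $U^{q_{a,B}}\geqslant\ell_T*q_{a,B}$, and the right-hand side converges locally uniformly to $\ell_T*q_a\geqslant U^{q_a}-C/T$. This proves (\ref{second}) on compact sets. For $|x|\geqslant R+2$ both potentials are $O(\log|x|)$ uniformly in $B$, so (\ref{second}) holds in the whole plane.

Combining (\ref{H}), (\ref{first}), (\ref{second}) and (\ref{euler}), and using $\varphi_a\geqslant0$, we arrive at
\[H(z)\geqslant\|\bsigma\|^2-J+\sum_a\int\bigl(c+\chi-o(1)(1+|x|^2)\bigr)\,d\mu_z^a-o(1).\]
The lemma now follows from (\ref{chi}) and $\mathbf N/B\to\mathbf n$.
\end{proof}

\begin{lemma}\label{config}
There are configurations $w=w_B\in\CC^N$ such that $H(w)\to H_0$ and $\bmu_w\to\bmu$.
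\end{lemma}

\begin{proof}
Choose the $w_i$ independently, with laws $\mu^{a(i)}/n_{a(i)}$. Then $\bmu_w\to\bmu$ in probability. The potential $U^{\mu^a}$ is continuous, so
\[\int U^{q_{a,B}}d\mu^a=\int U^{\mu^a}dq_{a,B}\to\int U^{q_a}d\mu^a.\]
By (\ref{H}), the mean of $H(w)$ therefore tends to $J+\sum_a\int(Q+2U^{q_a})\,d\mu^a$. This equals $H_0$ by (\ref{euler}), since $\chi=\varphi_a=0$ holds $\mu^a$-a.e. On the other hand, $H(w)\geqslant H_0-o(1)$ by Lemma~\ref{lower}. Hence $H(w)\to H_0$ in probability, and suitable $w_B$ exist.
\end{proof}

\subsection{Proof of Proposition~\ref{trial}}

With $w$ from Lemma~\ref{config}, put
\[F(z):=\prod_if_{a(i)}(z_i)\,\prod_{a\in I}\per\biggl[\frac{(1+z_i\bar w_j)^M}{(1+|w_j|^2)^{M/2}}\biggr]_{a(i)=a(j)=a}.\]
This polynomial is symmetric in the variables of each component. Let $\Phi:=FP_Ke^{-\pi B|z|^2/2}$ and $\Psi:=\Phi/\|\Phi\|_{L^2}$. If $K$ is positive definite, then $M=0$ and $\Psi$ is a quasi-hole state.

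We have $|\Phi|^2=e^{-B^2H}|Y|^2$, where
\[Y(z):=\prod_a\per\bigl[g(z_i,w_j)^M\bigr]_{a(i)=a(j)=a},\qquad
g(x,y):=\frac{1+x\bar y}{\sqrt{(1+|x|^2)(1+|y|^2)}}.\]
The kernel $g^M$ is positive semidefinite and equals $1$ on the diagonal. Hence $Y(w)\geqslant1$ by (\ref{marcus}). In particular, $\Phi\not\equiv0$. Applying (\ref{submean}) in each variable, we get
\begin{equation}\label{norm}
\|\Phi\|_{L^2}^2\geqslant(C_0B)^{-N}|\Phi(w)|^2\geqslant e^{-B^2(H_0+o(1))}.
\end{equation}
Further, $|g|^2=1-d^2$, where $d(x,y):=|x-y|\big/\sqrt{(1+|x|^2)(1+|y|^2)}$ is the chordal distance. Therefore
\begin{equation}\label{perm}
|Y(z)|^2\leqslant(N!)^2e^{-M\mathcal D(z)},\qquad\mathcal D(z):=\min_s\sum_id(z_i,w_{s(i)})^2,
\end{equation}
where $s$ ranges over the permutations that preserve the components. Define
\[\Lambda(z):=\|\bmu_z-\bmu_B\|^2+\frac1{2B}\sum_i\chi(z_i)+\frac M{B^2}\mathcal D(z).\]
Since $\log N!=o(B^2)$, Lemma~\ref{lower}, (\ref{norm}) and (\ref{perm}) give $|\Psi|^2\leqslant e^{-B^2(\Lambda-o(1))}$. Consequently,
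\[\EE\,e^{B^2\Lambda/2}\leqslant e^{o(B^2)}\Bigl(\int e^{-B\chi/4}\,d\lambda\Bigr)^N\leqslant e^{o(B^2)},\]
and $\EE\Lambda\to0$ by Jensen's inequality.

Suppose that $K$ is positive definite. Then, by (\ref{fourier}), the Fourier transforms of $\mu_z^a-\mu_B^a$ tend to zero in $L^2_{\rm loc}$ in probability. They are uniformly bounded, so $\int u\,d(\mu_z^a-\mu_B^a)\to0$ in probability for every smooth compactly supported $u$.

Suppose that $K$ is singular. Then $M/B\to\theta>0$, and so $\mathcal D/B\to0$ in probability. Every such $u$ is Lipschitz with respect to $d$, whence
\[\Bigl|\int u\,d(\mu_z^a-\mu_w^a)\Bigr|\leqslant C_u\,(N/B)^{1/2}\,(\mathcal D(z)/B)^{1/2}\to0.\]
In both cases $\bmu_z\to\bmu$ in probability.

It remains to prove (\ref{tail}). In each variable, $FP_K$ has degree at most some $p=O(B)$. The monomials $\sqrt{B(\pi B)^l/l!}\,x^l$ are orthonormal for the weight $e^{-\pi B|x|^2}$. By the Cauchy--Schwarz inequality, the conditional density of any one particle is therefore at most
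\[Be^{-\pi B|x|^2}\sum_{l\leqslant p}\frac{(\pi B|x|^2)^l}{l!}\leqslant B\,2^pe^{-\pi B|x|^2/2}.\]
Thus $\rho_\Psi^a(x)\leqslant N_a2^pe^{-\pi B|x|^2/2}$, as required.\hfill$\square$

\section{Proof of Theorems~\ref{th:suf} and~\ref{th:energy}}\label{sec:suf}

Every $\bmu\in\mathcal A$ is the limit of its restrictions to the discs $D_R$. These are admissible, and by Lemma~\ref{approx} with $\varepsilon\to0$ each of them is a limit of regular measures. To a regular measure with masses $n_a$ we apply Proposition~\ref{trial} with $N_a=\lceil Bn_a\rceil$. Convergence in probability is metrizable, so a diagonal argument proves Theorem~\ref{th:suf}.

We pass to Theorem~\ref{th:energy}. Let $G_*$ be the infimum of $G$ on $\mathcal A(\mathbf n)$. It is finite, because $G$ is bounded below there and $\mathcal A(\mathbf n)$ contains measures with constant densities on a large disc.

Fix $\bmu\in\mathcal A(\mathbf n)$ with $G(\bmu)<\infty$. For $\varepsilon\in(0,1)$, choose $R\geqslant1/\varepsilon$ so that $\mu^a(D_R)\geqslant(1-\varepsilon)n_a$ for all $a$. Apply Lemma~\ref{approx} to the restriction of $\bmu$ to $D_R$, with
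\[A:=2\max_an_a,\qquad\beta_a:=n_a-(1-\varepsilon)\mu^a(D_R)\in(0,A\varepsilon].\]
We obtain regular measures $\bmu_\varepsilon$ with masses $\mathbf n$. The added mass is $O(\varepsilon)$ and lies in a fixed disc, so $G(\bmu_\varepsilon)\to G(\bmu)$ as $\varepsilon\to0$ by dominated convergence.

For fixed $\varepsilon$, take the states of Proposition~\ref{trial} for $\bmu_\varepsilon$. Since the total masses converge, $\bmu_z\to\bmu_\varepsilon$ in probability also in the {\em narrow\/} topology, that is, against bounded continuous functions. By (\ref{tail}) and the growth assumption on $V_a$, we have $\int_{|x|>R'}|V_a|\rho^a_\Psi\,d\lambda\to0$ if $R'$ is large enough. Hence $\EE\,G(\bmu_z)\to G(\bmu_\varepsilon)$, and therefore
\begin{equation}\label{upper}
\limsup E(B,\mathbf N)/B\leqslant G_*.
\end{equation}
If $K$ is positive definite, only quasi-hole states have been used.

Now consider any sequence of states of energy $E(B,\mathbf N)+o(B)$. By (\ref{upper}), the quantities $\EE\sum_a\int V_a\,d\mu_z^a$ are bounded. Since $V_a\to+\infty$ at infinity, the laws of $\bmu_z$ are tight in the narrow topology, so their vague and narrow cluster points coincide. Let $\mathbf P$ be one of them. By Theorem~\ref{th:nec} and the convergence of the masses, $\mathbf P$ is carried by $\mathcal A(\mathbf n)$. On measures of bounded mass, $G$ is narrowly lower semicontinuous and bounded below. Hence, along the corresponding subsequence,
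\[G_*\leqslant\int G\,d\mathbf P\leqslant\liminf E(B,\mathbf N)/B\leqslant G_*.\]
Thus $G=G_*$ holds $\mathbf P$-a.e., and in particular the minimum is attained. Since this applies to every subsequence, (\ref{limit}) follows.\hfill$\square$

\section{Proof of Theorem~\ref{th:local} and Corollary~\ref{cor:local}}\label{sec:local}

If (i) holds, then $\mathcal C=\{\mathbf t\geqslant0:K\mathbf t\leqslant\mathbf 1\}$. Lemma~\ref{density} and the barrier $\psi=0$ then give both (ii) and (iv). Clearly (ii) implies (iii).

Suppose that (i) fails. Then there are $\mathbf t\in\mathcal C$ and $a\in I$ with $(K\mathbf t)_a>1$. Let $\mathbf t'\in\mathcal C$ have the single nonzero coordinate $t'_a=1/K_{aa}$. The measures $\mathbf t\lambda$ and $\mathbf t'\lambda$ are admissible, whereas $(1-\varepsilon)\mathbf t+\varepsilon\mathbf t'\notin\mathcal C$ for small $\varepsilon>0$. By Lemma~\ref{density}, (iii) fails.

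Next, let $\brho$ equal $\mathbf t$ in the upper half-plane and $\mathbf t'$ in the lower one, and let $\bmu:=\brho\lambda$. Then $0\in\supp\mu^a$, while
\[(K\bmu)^a(D_r)=\tfrac12\bigl((K\mathbf t)_a+1\bigr)\pi r^2>\pi r^2\quad\text{for all \ }r>0.\]
By Lemma~\ref{growth}, $\bmu\notin\mathcal A$, so (iv) fails as well. This proves the equivalence.

The last assertion of the theorem is a finite-dimensional case of a theorem of Ninomiya \cite{Ni}; we include the short proof. Let $\mathbf u,\mathbf v$ maximize $\alpha:=K\mathbf u\cdot\mathbf v$ over the compact set of pairs of nonnegative vectors with $K\mathbf u\cdot\mathbf u=K\mathbf v\cdot\mathbf v=1$. Varying the positive coordinates of $\mathbf u$, we find that $(K\mathbf v)_a=\alpha(K\mathbf u)_a$ whenever $u_a>0$. By (i), it follows that $\alpha\max_a(K\mathbf u)_a\leqslant\max_a(K\mathbf v)_a$. The same holds with $\mathbf u$ and $\mathbf v$ interchanged, so $\alpha\leqslant1$. Hence the quadratic form of $K$ is nonnegative on every difference of two nonnegative vectors.

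The first assertion of Corollary~\ref{cor:local} is Corollary~\ref{cor:scales} applied to the rows of $K$. To prove the second, note that every $\mathbf t_S$ belongs to $\mathcal C$. Conversely, let $\mathbf t$ be a vertex of the polytope $\mathcal C$, with support $S\ne\varnothing$. It is also a vertex of the face
\[\mathcal C\cap\mathbb R^S=\{\mathbf s\in[0,\infty)^S:\ K_S\mathbf s\leqslant\mathbf 1\}.\]
None of the constraints $s_a\geqslant0$ is active at $\mathbf t$. Hence the other $|S|$ constraints are all active and linearly independent, and $\mathbf t=\mathbf t_S$. Therefore $h(\mathbf c)=\max_S\mathbf c\cdot\mathbf t_S$.

By Theorems~\ref{th:energy} and~\ref{th:local}, the limit in (\ref{limit}) equals
\[\mathcal E(\mathbf n):=\inf\Bigl\{\int\mathbf V\cdot\brho\,d\lambda:\ \brho:\CC\to\mathcal C,\ \int\brho\,d\lambda=\mathbf n\Bigr\}.\]
This function is finite and convex on $[0,\infty)^m$. For every $\boldsymbol\gamma$, the function $h(\boldsymbol\gamma-\mathbf V)$ vanishes outside a compact set, and pointwise optimization gives
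\[\sup_{\mathbf n'\geqslant0}\,\bigl[\boldsymbol\gamma\cdot\mathbf n'-\mathcal E(\mathbf n')\bigr]=\int h(\boldsymbol\gamma-\mathbf V)\,d\lambda.\]
Thus the expression in brackets in (\ref{dual}) never exceeds $\mathcal E(\mathbf n)$. It equals $\mathcal E(\mathbf n)$ when $\boldsymbol\gamma$ is a subgradient of $\mathcal E$ at the interior point $\mathbf n$.\hfill$\square$

\section{On the sharpness of the assumptions on $K$}\label{sec:sharp}

\subsection{Examples}

The first example shows that, without the maximum principle, the class $\mathcal A$ in (\ref{limit}) can be replaced neither by the constraint (\ref{flux}) nor by the constraint $\brho(x)\in\mathcal C$.

\begin{example}
Let $m=2$, $K_{11}=k$, $K_{22}=k'$ and $K_{12}=l$, where $k<l$ and $l^2<kk'$; for instance, $k=1$, $k'=5$, $l=2$. Then $K$ is positive definite and $l<k'$. Write $s:=\pi|x|^2$, and let $V_1=V_2=s$ and $W_{ab}=0$.

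If $FP_K$ is homogeneous of degree $p$, then $\EE\,\pi|z|^2=(p+N)/B$. Homogeneous parts of different degrees are orthogonal, also with the extra weight $|z|^2$. Hence a constant $F$ is optimal, and
\begin{equation}\label{harm}
\lim E(B,\mathbf N)/B=\tfrac12\bigl(kn_1^2+2ln_1n_2+k'n_2^2\bigr).
\end{equation}
This value is taken by $G$ at $\bmu=\brho\lambda$, where
\[\rho^1=\frac1k\text{ \ on \ }\{s<kn_1\},\qquad\rho^2=\frac1{k'}\text{ \ on \ }\{ln_1<s<ln_1+k'n_2\},\]
and both densities vanish elsewhere.

This measure is admissible. Indeed, $(K\bmu)^1\leqslant\lambda$. If $\eta$ is Lebesgue measure on $\{s<ln_1\}$, then by Newton's theorem $2(lU^{\mu^1}-U^\eta)$ is a barrier for $(K\bmu)^2$ that vanishes for $s\geqslant ln_1$. Thus $\bmu$ is a minimizer. It violates (\ref{flux}) in the central disc, and its two components are separated by an empty annulus.

Moving the second component inward so as to fill this annulus, we get a profile with values in $\mathcal C$ whose energy is strictly smaller than (\ref{harm}). On the other hand, (\ref{flux}) requires $l\rho^1+k'\rho^2\leqslant1$. Since $l<k'$, the total mass in each disc $D_r$ is then largest when the first component fills $\{s<ln_1\}$ with density $1/l$ and $\rho^2$ is as above. The energy under (\ref{flux}) is therefore at least $\frac12(ln_1^2+2ln_1n_2+k'n_2^2)$, which is strictly larger than (\ref{harm}).
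\end{example}

The second example shows that semidefiniteness cannot be omitted from Theorem~\ref{th:energy}.

\begin{example}
Let $m=2$, $K_{11}=K_{22}=k$ and $K_{12}=l$.

\begin{proposition}\label{indef}
For this matrix, {\rm(\ref{limit})} holds for all $V_a$, $W_{ab}$ and $\mathbf n$ as in Sec.~{\rm\ref{sec:problem}} if and only if $l\leqslant k$.
\end{proposition}

Thus an indefinite $K$ can impose constraints beyond those of Theorem~\ref{th:nec}. We do not determine the exact set of limit profiles in that case.
\end{example}

\subsection{Proof of Proposition~\ref{indef}}

If $l\leqslant k$, then $K$ is positive semidefinite and Theorem~\ref{th:energy} applies. Conversely, suppose that (\ref{limit}) always holds. Let $\mu^1=\mu^2$ have density $1/(k+l)$ on $D_1$ and vanish elsewhere. Then $\bmu\in\mathcal A(\mathbf n)$ with $n_1=n_2=\pi/(k+l)$. Up to an additive constant, the functional
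\[\boldsymbol\nu\mapsto\sum_a\Bigl[\iint e^{-|x-y|^2}d(\nu^a-\mu^a)(x)\,d(\nu^a-\mu^a)(y)+\int(|x|-1)^+\,d\nu^a(x)\Bigr]\]
is of the form $G$. It is nonnegative and vanishes only at $\bmu$. By (\ref{limit}) and the tightness and semicontinuity argument of Sec.~\ref{sec:suf}, there are states with $\mathbf N/B\to\mathbf n$ and $\bmu_z\to\bmu$ in probability.

Fix $r>0$ and apply Lemma~\ref{average} with $\xi_i=r$ on the first component and $\xi_i=-r$ on the second. Integrating over $z$ and using Jensen's inequality, we get
\[2l\,\EE\iint\log^+\frac{2r}{|x-y|}\,d\mu_z^1(x)\,d\mu_z^2(y)\leqslant\pi r^2\,\frac NB.\]
The double integral is nonnegative and vaguely lower semicontinuous, so
\[2l\iint\log^+\frac{2r}{|x-y|}\,d\mu^1(x)\,d\mu^2(y)\leqslant\pi r^2(n_1+n_2).\]
Now $\int\log^+(2r/|x|)\,d\lambda(x)=2\pi r^2$. Dividing by $\pi r^2$ and letting $r\to0$, we obtain
\[\frac{4\pi l}{(k+l)^2}\leqslant\frac{2\pi}{k+l},\]
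that is, $l\leqslant k$.\hfill$\square$

\end{document}
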